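\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ux}{\mathbf x}
\newcommand{\uy}{\mathbf y}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Brill--Gordan loci and even binary forms]
{Brill--Gordan loci, even binary forms \\ and the Foulkes--Howe map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{12cm}{\small
{\sc Abstract.}
Let $X$ be the variety of forms $(L_1L_2)^e$, where $L_1,L_2$ are linear forms
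in $n+1$ variables. Abdesselam and Chipalkatti proved that the ideal of $X$ is
$\lceil 2n+1-\frac ne\rceil$-regular, and that the Foulkes--Howe map
\[ S_r(S_{2e}(\C^{n+1}))\lra S_2(S_{re}(\C^{n+1})) \]
is onto for $r\ge2$. We give a short, self-contained proof of both theorems.
The difficulty has been to show that certain alternating sums are nonzero.
We evaluate them at an even binary form, where all their negative terms vanish.
This settles every $n$, $e$ and $r$ at once, with no induction and no summation
formula.}
\end{center}

\medskip

\noindent{\small AMS subject classification (2020): 13A50, 13D02, 14F17, 20G05.}

\section{Introduction}

This note is intended for readers coming from either representation theory or
algebraic geometry. From the first subject it uses the existence of highest
weight vectors, and from the second the basic facts about sheaf cohomology on
projective space. Nothing about plethysm or transvectants is assumed.
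Throughout, $n$ and $e$ are positive integers and $S_k$ is the $k$-th symmetric
power.

\subsection{The Foulkes--Howe map}
For positive integers $m,r$ there is a $GL_{n+1}$-equivariant linear map
\begin{equation}\label{general}
S_r(S_{me}(\C^{n+1}))\lra S_m(S_{re}(\C^{n+1})).
\end{equation}
It sends the product of the $r$ elements $\ell_1^{me},\dots,\ell_r^{me}$ to the
product of $m$ copies of the element $(\ell_1\cdots\ell_r)^e$. Howe~\cite{Howe}
studied the case $e=1$ in connection with Foulkes' conjecture, and
Brion~\cite{Brion} showed that the map is onto when $r$ is large. For $m=2$,
Abdesselam and Chipalkatti found the precise range.

\begin{Theorem}[{\cite[Theorem 1.1]{AC}}]\label{thm.onto}
For every $r\ge2$, the case $m=2$ of \eqref{general},
\[ \alpha_r: S_r(S_{2e}(\C^{n+1}))\lra S_2(S_{re}(\C^{n+1})), \]
is a surjection.
\end{Theorem}

\begin{Remark}
The resulting inequality between multiplicities of irreducible summands had been
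obtained by Vessenes~\cite{Vessenes}. That inequality does not show that this
particular map is onto, which is what the geometric application needs.
\end{Remark}

\begin{Remark}
There are two recent results for arbitrary $m$. When $n=1$, Raicu, Sam, Weyman
and Yang~\cite{RSWY} prove that \eqref{general} is injective for $r\le m$ and
surjective for $r\ge m$. When $e=1$, surjectivity for $r\ge m(m-1)$ is proved
in~\cite{OAI}. Our argument concerns only $m=2$.
\end{Remark}

\subsection{Brill--Gordan loci}
Put $d=2e$, and let $\PP^N$ be the projective space of forms of degree $d$ in
$n+1$ variables. The Brill--Gordan locus $X\subseteq\PP^N$ consists of the points
$[(L_1L_2)^e]$ with $L_1,L_2$ linear. If $n=e=1$, then $X=\PP^N$; as in~\cite{AC},
this case is left out of the statements about the homogeneous ideal $I_X$.

\begin{Theorem}[Main Theorem, {\cite[Theorem 1.4]{AC}}]\label{thm.main}
Let $m_0=\lceil 2n+1-\frac ne\rceil$. Then $I_X$ is $m_0$-regular. In particular,
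$I_X$ is generated in degrees $\le m_0$, and the equations of these degrees cut
out $X$ as a scheme.
\end{Theorem}

The proof also shows that $X$ is $r$-normal for $r\ge2$, that is,
$H^1(\cI_X(r))=0$. In Section~\ref{sec.comp} we determine when the bound $m_0$
is attained.

\subsection{The proof of Theorem \ref{thm.onto}}
By duality, Theorem~\ref{thm.onto} comes down to the following statement.

\begin{Proposition}[Key Proposition]\label{prop.key}
Let $r\ge2$. If a quadratic form on $S_{re}(\C^{n+1})$ vanishes at
$(\ell_1\cdots\ell_r)^e$ for all $\ell_1,\dots,\ell_r\in\C^{n+1}$, then it is zero.
\end{Proposition}

Here is the idea. If there were a counterexample, there would be one which is a
highest weight vector. Up to scalars, these vectors are the classical quadrics
\[ h_{2p}=\sum_{i=0}^{2p}(-1)^i\binom{2p}{i}\,a_i\,a_{2p-i},\qquad 0\le 2p\le re, \]
where $\binom{re}{i}a_i$ is the coefficient of $x_0^{re-i}x_1^i$. Now take
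$\ell_1\cdots\ell_r$ to be a power of $x_0^2+x_1^2$, multiplied by $x_0$ if $r$
is odd. Its $e$-th power is even in $x_1$ and has nonnegative coefficients. The
terms of $h_{2p}$ which carry a minus sign therefore vanish, and what remains is
positive.

\begin{Example}
Let $r=3$ and $e=2$. The form is
$x_0^2(x_0^2+x_1^2)^2=x_0^6+2x_0^4x_1^2+x_0^2x_1^4$, so the nonzero $a_i$ are
$a_0=1$, $a_2=\frac2{15}$ and $a_4=\frac1{15}$. Hence
\[ h_0=a_0^2,\quad h_2=2a_0a_2,\quad h_4=2a_0a_4+6a_2^2,\quad h_6=30a_2a_4 \]
are all positive.
\end{Example}

\begin{Remark}
We know of two earlier proofs. The one in~\cite{AC} reduces to $n=1$ and proceeds
by induction on $r$. Its initial case needs Feynman diagrams or Dixon's summation
theorem, and its induction step needs a Gaussian generating function and the
Chu--Vandermonde theorem. A shorter argument for $n=1$, $r=2$ is given
in~\cite[\S1]{RSWY}. It takes from~\cite{BFL} a presentation of
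$\cO_{\PP^2}(e)$ by a matrix of linear forms, and computes the hypercohomology
of the symmetric square of that presentation. Larger $r$ and $n$ require further
steps. Each of these approaches yields something that ours does not: closed
formulae in the first case, and an extension to all $m$ for binary forms in the
second.
\end{Remark}

\section{Preliminaries}

\subsection{The map $\alpha$}
We work over $\C$. Let $V$ be the space of linear forms in
$\ux=(x_0,\dots,x_n)$, let $W=V^*$, and abbreviate $S_kV$ to $S_k$. The powers
$\ell^k$ with $\ell\in V$ span $S_k$. Using a second set of variables $\uy$, we
regard $S_2(S_k)$ as the space of polynomials of bidegree $(k,k)$ which are
symmetric under $\ux\leftrightarrow\uy$. This space is spanned by the products
$F(\ux)F(\uy)$ with $F\in S_k$.

Let $\PP^N$ be the space of lines in $S_dW$. Its homogeneous coordinate ring is
$R=\bigoplus_r S_r(S_d)$, where $\ell^d\in S_d$ is the linear function which
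evaluates an element of $S_dW$ at $\ell$. Pulling functions back along
$(L_1,L_2)\mapsto(L_1L_2)^e$ gives a ring homomorphism
\[ \alpha:R\lra\C[\ux,\uy],\qquad \ell^d\longmapsto\ell(\ux)^e\,\ell(\uy)^e, \]
whose kernel is $I_X$. Its component of degree $r$ is the map $\alpha_r$. Indeed,
the product of $\ell_1^d,\dots,\ell_r^d$ in $R$ is sent to
\begin{equation}\label{image}
Q(\ux)^e\,Q(\uy)^e,\qquad\text{where } Q=\ell_1\cdots\ell_r.
\end{equation}
(The normalization in~\cite{AC} differs from this by a nonzero scalar in each
degree.)

\subsection{Cohomology}
\begin{Definition}
A coherent sheaf $\cF$ on $\PP^N$ is \emph{$m$-regular} if $H^q(\cF(m-q))=0$ for
all $q\ge1$. We call $I_X$ $m$-regular if the ideal sheaf $\cI_X$ is.
\end{Definition}

By~\cite[Lecture 14]{Mumford}, an $m$-regular sheaf $\cF$ is $(m+1)$-regular, and
the module $\bigoplus_t H^0(\cF(t))$ is generated in degrees $\le m$. We also
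recall from~\cite[III.5.1]{Hartshorne} that $\cO_{\PP^k}(t)$ has cohomology only
in degree $0$ if $t\ge0$, only in degree $k$ if $t<-k$, and none otherwise. In
particular,
\begin{equation}\label{vanish}
H^q(\cO_{\PP^N}(t))=0\qquad\text{for $q\ge1$ and $t\ge-q$.}
\end{equation}

Let $Y=\PP W\times\PP W$, and let $f:Y\to\PP^N$ be the morphism
$([L_1],[L_2])\mapsto[(L_1L_2)^e]$. It has image $X$, and
$f^*\cO_{\PP^N}(1)=\cO_Y(e,e)$. By unique factorization its fibres have at most
two points, so the projective morphism $f$ is finite. Since $f$ is unchanged by
interchanging the factors of $Y$, that interchange acts on the coherent sheaf
$f_*\cO_Y$. Let $\cG$ be the subsheaf of invariants. Averaging shows that it is a
direct summand.

\begin{Lemma}\label{lem.cohom}
For $r\ge0$ we have $H^0(\cG(r))=S_2(S_{re})$. For $q\ge1$ we have
$H^q(\cG(t))=0$, except possibly when $q=2n$ and $te<-n$.
\end{Lemma}

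\begin{proof}
As $f$ is finite, the projection and K\"unneth formulae give
\begin{equation}\label{kunneth}
H^q((f_*\cO_Y)(t))=\bigoplus_{i+j=q}
H^i(\cO_{\PP^n}(te))\otimes H^j(\cO_{\PP^n}(te)).
\end{equation}
A summand can be nonzero only if $i=j=0$, or if $i=j=n$ and $te<-n$. For $q=0$
and $t=r$, this is the space of polynomials of bidegree $(re,re)$, and the
involution exchanges $\ux$ with $\uy$. Now take invariants.
\end{proof}

\section{The proof of the Main Theorem}\label{sec.main}

In this section we deduce both theorems from Proposition~\ref{prop.key}. The
proposition is proved, independently, in Section~\ref{sec.key}.

\begin{proof}[Proof of Theorem \ref{thm.onto}]
Let $\lambda$ be a linear functional on $S_2(S_{re})$ which kills the image of
$\alpha_r$. By \eqref{image}, the quadratic form
$F\mapsto\lambda(F(\ux)F(\uy))$ on $S_{re}$ vanishes at every
$(\ell_1\cdots\ell_r)^e$. It is zero by Proposition~\ref{prop.key}. Since the
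products $F(\ux)F(\uy)$ span $S_2(S_{re})$, we get $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The natural map $\cO_{\PP^N}\to\cG$ has kernel $\cI_X$, because $Y$ is reduced
and $f(Y)=X$. After twisting by $r\ge0$, it induces $\alpha_r$ on global
sections. For large $r$ the sheaf $\cG(r)$ is generated by its global sections,
so Theorem~\ref{thm.onto} gives an exact sequence
\[ 0\lra\cI_X\lra\cO_{\PP^N}\lra\cG\lra0. \]
Thus $\cG=\cO_X$. For any $m\ge3$, the long exact sequence in cohomology,
together with \eqref{vanish} and Theorem~\ref{thm.onto}, gives
\begin{equation}\label{les}
\begin{aligned}
H^1(\cI_X(m-1))&=\operatorname{coker}\alpha_{m-1}=0,\\
H^q(\cI_X(m-q))&\simeq H^{q-1}(\cG(m-q))\qquad(q\ge2).
\end{aligned}
\end{equation}
By Lemma~\ref{lem.cohom}, the last group vanishes unless $q=2n+1$ and
$(m-2n-1)e<-n$. Hence $\cI_X$ is $m$-regular as soon as $m\ge3$ and
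$m\ge2n+1-\frac ne$. Since $(n,e)\neq(1,1)$, we have $2n-\frac ne>1$, so $m_0$
satisfies both inequalities. The statement about generators follows because
$I_X=\bigoplus_tH^0(\cI_X(t))$.
\end{proof}

\section{The proof of Proposition \ref{prop.key}}\label{sec.key}

Put $D=re$. For $F\in S_D$, define $a_i=a_i(F)$ by
\[ F(x_0,x_1,0,\dots,0)=\sum_{i=0}^D\binom Di\,a_i\,x_0^{D-i}x_1^i, \]
and for $0\le 2p\le D$ set
\[ h_{2p}(F)=\sum_{i=0}^{2p}(-1)^i\binom{2p}{i}\,a_i\,a_{2p-i}. \]

\subsection{Highest weight quadrics}
The next lemma is classical. We include a proof for completeness.

\begin{Lemma}\label{lem.hw}
Every nonzero $GL(V)$-stable space $K$ of quadratic forms on $S_D$ contains one
of the $h_{2p}$.
\end{Lemma}

\begin{proof}
Identify $u_\ux=u_0x_0+\dots+u_nx_n\in V$ with the column vector $u$. The
Lie--Kolchin theorem~\cite[\S17.6]{Humphreys} says that a connected solvable
algebraic group has a common eigenvector in every nonzero finite-dimensional
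rational representation. So $K$ contains an eigenvector $\Theta\ne0$ for the
group of invertible lower triangular matrices. The unitriangular matrices form
the commutator subgroup, hence they fix $\Theta$. Let $B$ be the symmetric
bilinear form with $B(F,F)=\Theta(F)$, and put
\[ P(u,v)=B(u_\ux^D,v_\ux^D),\qquad \delta=u_0v_1-u_1v_0. \]
The polynomial $P$ has bidegree $(D,D)$. It determines $B$, since $D$-th powers
span $S_D$.

If $u_0\delta\ne0$, then by Gaussian elimination a lower unitriangular matrix
carries the pair $u,v$ to the pair
\[ (u_0,0,\dots,0),\qquad (v_0,\delta/u_0,0,\dots,0). \]
This leaves the value of $P$ unchanged. Hence there are constants $c_k$ such that
\[ P(u,v)=u_0^D\sum_{k=0}^Dc_k\,v_0^{D-k}(\delta/u_0)^k
=\sum_{k=0}^Dc_k\,(u_0v_0)^{D-k}\,\delta^k \]
on a dense set, and therefore everywhere. The matrix
$\operatorname{diag}(1,t,1,\dots,1)$ multiplies the $k$-th term by $t^k$. As $P$
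is an eigenvector, exactly one $c_k$ is nonzero. As $P(u,v)=P(v,u)$, this $k$ is
even. Finally $a_i(u_\ux^D)=u_0^{D-i}u_1^i$, so expanding $\delta^k$ gives
\[ B(u_\ux^D,v_\ux^D)=c_k\sum_{i=0}^k(-1)^i\binom ki\,
a_i(u_\ux^D)\,a_{k-i}(v_\ux^D). \]
By bilinearity, $\Theta=c_kh_k$.
\end{proof}

\subsection{An even binary form}
Let $s=\lfloor r/2\rfloor$, which is at least $1$, and define
\[ Q_0=x_0^{r-2s}\,(x_0^2+x_1^2)^s. \]
Over $\C$, this is a product of $r$ linear forms.

\begin{Lemma}\label{lem.positive}
We have $h_{2p}(Q_0^e)>0$ whenever $0\le 2p\le D$.
\end{Lemma}

\begin{proof}
The form $Q_0^e=x_0^{D-2se}(x_0^2+x_1^2)^{se}$ has $a_{2j}>0$ for
$0\le j\le se$, and all its other $a_i$ are zero. Hence
\[ h_{2p}(Q_0^e)=\sum_{j=0}^p\binom{2p}{2j}\,a_{2j}\,a_{2p-2j} \]
is a sum of nonnegative terms. Since $r\le2s+1\le4s$, we have $p\le2se$. For
$j=\lfloor p/2\rfloor$, both $j$ and $p-j$ are then at most $se$, so the
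corresponding term is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.key}]
The quadratic forms which vanish at every $(\ell_1\cdots\ell_r)^e$ make up a
$GL(V)$-stable space. By Lemma~\ref{lem.positive} it contains none of the
$h_{2p}$, so by Lemma~\ref{lem.hw} it is zero.
\end{proof}

Theorems~\ref{thm.onto} and~\ref{thm.main} are thereby proved.

\section{Two complements}\label{sec.comp}

Nothing in this section is needed for the proofs above.

\subsection{Transvectants}
For a binary form $F$ of degree $D$, the $k$-th transvectant of $F$ with itself is
\[ (F,F)_k=\frac{(D-k)!^2}{D!^2}\sum_{i=0}^k(-1)^i\binom ki\,
\frac{\partial^kF}{\partial x_0^{k-i}\partial x_1^i}\,
\frac{\partial^kF}{\partial x_0^i\,\partial x_1^{k-i}}. \]
At the point $(1,0)$, the two derivatives equal $\frac{D!}{(D-k)!}a_i$ and
$\frac{D!}{(D-k)!}a_{k-i}$. So $(F,F)_{2p}$ takes the value $h_{2p}(F)$ there.
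Lemma~\ref{lem.positive} thus recovers~\cite[Proposition 1.8]{AC}: for a generic
binary form $Q$ of degree $r\ge2$, none of the transvectants $(Q^e,Q^e)_{2p}$
with $0\le2p\le re$ is zero. It also provides an explicit $Q$ which works for all
$e$ and $p$.

\subsection{The exact regularity}
\begin{Proposition}
The least $m$ for which $I_X$ is $m$-regular equals $m_0-1$ if $n\ge3$ is odd and
$e$ divides $n+1$. In all other cases it equals $m_0$.
\end{Proposition}

\begin{proof}
The surjection $\alpha_2$ has source and target of equal dimension, so
$(I_X)_2=0$. But $I_X\neq0$, since $\dim X=2n<N$. Hence $I_X$ is not $2$-regular.

Let $m\ge3$, $k=2n+1-m$ and $E=H^n(\cO_{\PP^n}(-ke))$. By \eqref{les} and
Lemma~\ref{lem.cohom}, $I_X$ is $m$-regular if and only if $H^{2n}(\cG(-k))=0$.
By \eqref{kunneth}, this group is the invariant part of $E\otimes E$. The cup
product is graded commutative, so the involution acts by
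$\xi\otimes\eta\mapsto(-1)^n\eta\otimes\xi$. The group is therefore $S_2E$ for
even $n$, and $\wedge^2E$ for odd $n$. Now $E=0$ for $ke\le n$, and
$\dim E=\binom{ke-1}{n}$ otherwise. So the group vanishes exactly when $ke\le n$,
or when $n$ is odd and $ke=n+1$.

The first condition says that $m\ge m_0$. The second says that $n$ is odd, $e$
divides $n+1$, and $m=2n+1-\frac{n+1}e=m_0-1$. This value is at least $n$, and it
equals $2$ when $(n,e)=(1,2)$. Hence it satisfies $m\ge3$ precisely when $n\ge3$.
\end{proof}

\section{A note on sources and history}

The quadrics $h_{2p}$ are the leading coefficients of the quadratic covariants of
a binary form, which were known to Cayley~\cite{Cayley}. Lemma~\ref{lem.hw} is a
form of the familiar decomposition of $S_2(S_D)$ into the Schur modules
$S_{(2D-2p,2p)}$. The plan of testing $\alpha_r$ on these summands one at a time
is due to Abdesselam and Chipalkatti. So is the cohomological part of
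Section~\ref{sec.main}, see~\cite[\S\S2--3]{AC}; the only change is that the
equality $\cG=\cO_X$ is deduced here from Theorem~\ref{thm.onto}. Passing to the
dual of the Foulkes--Howe map is also standard; see~\cite{GGS} for $n=1$
and~\cite[\S2]{OAI} for $e=1$.

Positivity has been used for such questions before. The first of the two proofs
in~\cite{AC} of the case $r=2$ writes the transvectant as a sum over graphs with
positive weights. B\"urgisser, Christandl and Ikenmeyer~\cite{BCI} proved
Weintraub's conjecture on plethysms by expressing a pairing with a highest weight
vector as a sum of squares.

The contribution of this note is Lemma~\ref{lem.positive}, which we have not seen
used for this problem. For $r=2$, our form $x_0^2+x_1^2$ differs only by a change
of coordinates from the form $x_0x_1$ chosen in~\cite[\S6.3]{AC}. The latter
choice leads to an alternating sum which calls for Dixon's theorem. With the
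former there is no cancellation, and this remains true for every $r$.

\begin{thebibliography}{99}

\bibitem{AC}
A.~Abdesselam and J.~Chipalkatti,
Brill--Gordan loci, transvectants and an analogue of the Foulkes conjecture,
\emph{Adv. Math.} 208 (2007), 491--520. Numbering refers to arXiv:math/0411110.

\bibitem{BFL}
A.~Boralevi, D.~Faenzi and P.~Lella,
A construction of equivariant bundles on the space of symmetric forms,
\emph{Rev. Mat. Iberoam.} 38 (2022), 761--782.

\bibitem{Brion}
M.~Brion,
Stable properties of plethysm: on two conjectures of Foulkes,
\emph{Manuscripta Math.} 80 (1993), 347--371.

\bibitem{BCI}
P.~B\"urgisser, M.~Christandl and C.~Ikenmeyer,
Even partitions in plethysms,
\emph{J. Algebra} 328 (2011), 322--329.

\bibitem{Cayley}
A.~Cayley,
A fourth memoir upon quantics,
\emph{Phil. Trans. Roy. Soc. London} 148 (1858), 415--427.

\bibitem{GGS}
M.~Gangl, \'A.~Guti\'errez and M.~Szwej,
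On the generalised Foulkes conjecture for $\mathrm{SL}_2(\mathbb C)$ under
divisibility conditions, arXiv:2507.06220.

\bibitem{Hartshorne}
R.~Hartshorne,
\emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Howe}
R.~Howe,
$(GL_n,GL_m)$-duality and symmetric plethysm,
\emph{Proc. Indian Acad. Sci. Math. Sci.} 97 (1987), 85--109.

\bibitem{Humphreys}
J.~E.~Humphreys,
\emph{Linear Algebraic Groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{Mumford}
D.~Mumford,
\emph{Lectures on Curves on an Algebraic Surface},
Annals of Mathematics Studies 59, Princeton University Press, 1966.

\bibitem{OAI}
OpenAI,
Quadratic stabilization of the canonical Foulkes--Howe map,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{RSWY}
C.~Raicu, S.~V~Sam, J.~Weyman and F.~Yang,
Powers of binary forms and derived Hermite reciprocity, arXiv:2602.15175.

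\bibitem{Vessenes}
R.~Vessenes,
Generalized Foulkes' conjecture and tableaux construction,
\emph{J. Algebra} 277 (2004), 579--614.

\end{thebibliography}
\end{document}
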